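\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\def\g{\gamma}
\def\la{\lambda}
\def\vk{\varkappa}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\ov{\overline}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\clc{{\mathcal C}}
\def\cld{{\mathcal D}}
\def\clg{{\mathcal G}}
\def\clh{{\mathcal H}}
\def\cll{{\mathcal L}}
\def\clm{{\mathcal M}}
\def\cln{{\mathcal N}}
\def\clr{{\mathcal R}}
\def\clw{{\mathcal W}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\bm}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Pn}[Tm]{Proposition}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
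\newtheorem{Rk}[Tm]{Remark}

\title{Dirac systems without smoothness: inverse problem and characterization of rectangular Weyl functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Dirac system with a rectangular matrix potential is equivalent to a canonical system with Hamiltonian $H=\g^*\g$, where $\g j\g^*=-I$. We recover $H$ from the Weyl function assuming only that $H$ is locally summable, so that the potential need not be a function or a measure. In the same generality we prove a local Borg--Marchenko theorem and characterize the Weyl functions. The known existence theorems for rectangular Weyl functions require a smoothness condition together with an invertibility condition, and we show that either one alone suffices. This describes the Weyl functions of potentials from $L^p_{\rm loc}$ for all $1\le p\le\infty$, and yields triangular factorization of all bounded, strictly positive block Wiener--Hopf operators.
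\end{abstract}

{MSC(2020):} 34A55, 34B20, 34L40, 47A68.

Keywords: {\it Weyl function, Dirac system, canonical system, rectangular matrix potential, inverse problem, triangular factorization.}

\section{Introduction}\label{intro}

We study the self-adjoint Dirac system
\begin{equation}\label{1.1}
y'(x,z)=\I\big(zj+jV(x)\big)y(x,z)\quad (x\ge0),
\end{equation}
where
\begin{equation}\label{1.2}
j=\bm{I_{m_1}&0\\0&-I_{m_2}},\qquad V=\bm{0&v\\v^*&0},\qquad m:=m_1+m_2,
\end{equation}
and the potential $v$ is an $m_1\times m_2$ matrix function. Let $v$ be locally summable and let $u(x,z)$ be the fundamental solution with $u(0,z)=I_m$. Then $u(x,0)$ is $j$-unitary, and the substitution $u(x,z)=\E^{\I xz}u(x,0)w(x,2z)$ leads to the canonical system
\begin{equation}\label{1.3}
w'(x,\la)=\I\la jH(x)w(x,\la),\qquad w(0,\la)=I_m,
\end{equation}
where
\begin{equation}\label{1.4}
H=\g^*\g,\qquad \g j\g^*=-I_{m_2},
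\end{equation}
and $\g(x)=\bm{0&I_{m_2}}u(x,0)$. The potential is expressed through the derivative of $\g$, but \eqref{1.3} makes sense without any smoothness. We denote by $\cld$ the class of \emph{all} locally summable $H$ on $[0,\infty)$ which have the form \eqref{1.4} almost everywhere, with a measurable $m_2\times m$ matrix function $\g$. Even potentials which are measures give only a part of this class, since their Hamiltonians have locally bounded variation (see \cite{Z} for $m=2$).

Fritzsche, Kirstein, Roitberg and A.~Sakhnovich \cite{FKRS} recovered a locally bounded $v$ from its $m_2\times m_1$ Weyl function $\vp$ by L.~Sakhnovich's method of operator identities \cite{SaL}. They constructed from $\vp$ a matrix function $\Phi_1$ and operators $S_l$, $\Pi_l$ (see Section \ref{SecS}), and proved that
\begin{equation}\label{1.5}
H(l)=\frac{d}{dl}\big(\Pi_l^*S_l^{-1}\Pi_l\big).
\end{equation}
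They also proved that an analytic non-expansive $\vp$ is a Weyl function if two conditions hold:
\begin{itemize}
\item[(A)] $\Phi_1$ is locally absolutely continuous, $\Phi_1(0)=0$ and $\Phi_1'\in L^\infty_{\rm loc}$;
\item[(B)] all the operators $S_l$ are boundedly invertible.
\end{itemize}
A.~Sakhnovich extended the recovery procedure to $v\in L^2_{\rm loc}$ in \cite{S15}. He showed in \cite{S16} that (A), with $L^2_{\rm loc}$ in place of $L^\infty_{\rm loc}$, and (B) together characterize the corresponding Weyl functions. As far as we know, these are the most general results of this kind for rectangular potentials. Condition (B) is also assumed in the $A$-function approach of \cite{GS}.

More is known when $m_1=m_2$. Local uniqueness for locally summable potentials is proved in \cite{CG}. Spectral data of summable potentials on a finite interval are described in \cite{AHM,Pu} by means of Krein's accelerants. On the semi-axis (for $m=2$), a locally summable analog of the accelerant is shown in \cite{Z} to produce a potential which is a continuous measure. For $m=2$ there is, moreover, the theory of de Branges \cite{dB,Rom}, with the local uniqueness theorem of \cite{LW}, and non-smooth Hamiltonians are treated under conditions similar to (B) in \cite{BR,B1,B2}. This theory relies on the ordering theorem, which is not available for $m>2$. Matrix canonical systems are treated by Arov and Dym \cite{AD}, whose uniqueness and recovery theorems assume that the fundamental solution is a right regular or right strongly regular $j$-inner function.

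In this paper the hypotheses on the potential are removed altogether. For arbitrary $m_1$, $m_2$ and every $H\in\cld$ we prove that
\begin{equation}\label{1.6}
\int_0^lH(x)dx=M(l):=\lim_{\ve\to+0}\Pi_l^*(S_l+\ve I)^{-1}\Pi_l
\end{equation}
(Theorem \ref{TmIP}). Conversely, an analytic non-expansive $\vp$ is the Weyl function of some $H\in\cld$ if and only if $M$ is finite and locally absolutely continuous (Theorem \ref{TmCh}). Condition (B) alone implies this (Theorem \ref{TmB}). Condition (A) alone, with $\Phi_1'\in L^p_{\rm loc}$, characterizes the Weyl functions of potentials $v\in L^p_{\rm loc}$ for each $1\le p\le\infty$ (Theorem \ref{TmA}). We also extend to block operators Bessonov's theorem \cite{B2} on triangular factorization of Wiener--Hopf operators (Corollary \ref{CyWH}).

The proofs of \eqref{1.5} in \cite{FKRS,S15} start from the similarity of a certain Volterra operator to the operator of integration, and this is where $\g'$ is used. We replace the similarity by a density statement, Proposition \ref{PnD}, which needs no derivatives. It is a form of the approximate controllability familiar from the boundary control method \cite{Bel}.

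Section \ref{SecW} introduces the Weyl function and collects estimates of solutions. A triangular representation of $S_l$ is obtained in Section \ref{SecS} and applied to the inverse problem in Section \ref{SecIP}. Weyl functions are characterized in Section \ref{SecCh}. Sections \ref{SecB} and \ref{SecA} deal with conditions (B) and (A), respectively.

We write $\BC_+$ for the open upper half-plane and always put $\eta=\Im\la$, $\eta_+=\max(\eta,0)$. A \emph{Schur function} is a matrix function which is analytic and non-expansive in $\BC_+$. The Euclidean norm is denoted by $|\cdot|$, and $\chi_l$ is the indicator function of $[0,l]$. The space $L^2_k(0,l)$ of $\BC^k$-valued functions is regarded as a subspace of $L^2_k(0,\infty)$, and $P_l$ is the operator of restriction to $(0,l)$. Operators are applied to matrix functions columnwise. Local properties refer to all the intervals $[0,l]$, $l<\infty$.

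\section{Weyl function and estimates of solutions}\label{SecW}

The class $\cld$ is not closed under weak limits, and so we also need the class $\clc$ of locally summable $H$ such that, almost everywhere,
\begin{equation}\label{2.1}
H\ge0,\qquad H+j\ge0.
\end{equation}
Throughout the paper, $\clh:=2H+j$.

\begin{La}\label{LaAlg}
Let a matrix $H$ satisfy \eqref{2.1}. Then $\clh>0$ and
\begin{equation}\label{2.2}
|y^*j\wt y|\le|\clh^{1/2}y|\,|\clh^{1/2}\wt y|\quad(y,\wt y\in\BC^m),\qquad j\clh^{-1}j\le\clh .
\end{equation}
The matrix $jH$ is diagonalizable and has $m_2$ eigenvalues in $(-\infty,-1]$ and $m_1$ eigenvalues in $[0,\infty)$. The spectral subspace of the second group is $j$-positive.

A matrix $H$ has the form \eqref{1.4} if and only if it satisfies \eqref{2.1} and $jH$ has no eigenvalues except $-1$ and $0$. In this case $\clh^{-1}=j\clh j$, and $-\clh^{1/2}jH\clh^{-1/2}$ is an orthoprojector.
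\end{La}

\begin{proof}
The nonnegative matrices $H$ and $H+j$ have no common null vector, so their sum $\clh$ is positive definite. The Hermitian matrix $B=\clh^{1/2}j\clh^{1/2}$ has the inertia of $j$. Since $-\clh\le j\le\clh$, we have $\|B^{-1}\|\le1$. The first part of the lemma follows from
\[
j=\clh^{1/2}B^{-1}\clh^{1/2},\qquad \clh^{1/2}jH\clh^{-1/2}=(B-I_m)/2 .
\]
If the eigenvalues of $jH$ are $-1$ and $0$, then $B^2=I_m$, which gives the last two assertions. Furthermore, $H$ has rank $m_2$, that is, $H=\g^*\g$ with an $m_2\times m$ matrix $\g$. All the eigenvalues of the Hermitian matrix $\g j\g^*$ then equal $-1$.

Conversely, let \eqref{1.4} hold. Then $(jH)^2=-jH$. The subspace $\ker\g$ is $j$-positive, being the $j$-orthogonal complement of the $m_2$-dimensional $j$-negative subspace $\ran j\g^*$. For any $y$ we have $y_0:=y+jHy\in\ker\g$ and $y^*(H+j)y=y_0^*jy_0\ge0$.
\end{proof}

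In particular, $\cld\subset\clc$. If $y$ and $\wt y$ solve the differential equation in \eqref{1.3} with spectral parameters $\mu$ and $\la$, respectively, then
\begin{equation}\label{2.3}
(y^*j\wt y)'=\I(\la-\ov\mu)\,y^*H\wt y .
\end{equation}

\begin{Dn}\label{DnW}
An $m_2\times m_1$ matrix function $\vp$ on $\BC_+$ is a Weyl function of $H\in\clc$ if, for $\psi(\la):=\vp(\la/2)$ and all $x\ge0$, $\la\in\BC_+$,
\begin{equation}\label{2.4}
W(x,\la)^*jW(x,\la)\ge0,\qquad W(x,\la):=w(x,\la)\bm{I_{m_1}\\ \psi(\la)} .
\end{equation}
\end{Dn}

For system \eqref{1.1} this means that $\bm{I_{m_1}&\vp^*}u^*ju\bm{I_{m_1}&\vp^*}^*\ge0$ for all $x$, which is the definition by nested sets of M\"obius transformations used in \cite{FKRS}. We mostly work with $\psi$ and call it the Weyl function too. Put
\[
Y(x,\la):=w(x,\ov\la)\bm{\psi(\la)^*\\ I_{m_2}}\qquad(\la\in\BC_+).
\]

\begin{Pn}\label{PnW}
Each $H\in\clc$ has a unique Weyl function, and this function is a Schur function. The subspaces $\ran W(x,\la)$ and $\ran Y(x,\la)$ are $j$-orthogonal complements of each other, and
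\begin{equation}\label{2.5}
0\le-Y^*jY\le\E^{-2\eta x}I_{m_2},\qquad
\int_l^\infty Y^*\clh Ydx\le2\int_l^\infty Y^*HYdx\le\frac{\E^{-2\eta l}}{\eta}I_{m_2}.
\end{equation}
If $H,\wt H\in\clc$ coincide on $(0,l)$, then their Weyl functions satisfy
\begin{equation}\label{2.6}
\|\psi(\la)-\wt\psi(\la)\|\le4\E^{-\eta l}\qquad(\eta\ge1/l).
\end{equation}
\end{Pn}

\begin{proof}
Suppose first that \eqref{2.4} holds. By \eqref{2.3} we have $Y^*jW\equiv0$, and $W$, $Y$ have ranks $m_1$, $m_2$. A $j$-nonnegative subspace has dimension at most $m_1$, and hence $N:=-Y^*jY\ge0$. Now $N'=-2\eta Y^*HY\le-2\eta N$ and $N(0)\le I_{m_2}$, which proves \eqref{2.5}. Similarly, $(W^*jW)'=-2\eta W^*HW$ gives $W^*jW\le I_{m_1}$ and $2\eta\int_0^\infty W^*HWdx\le I_{m_1}$. Therefore
\[
\int_a^bW^*\clh Wdx\le(\eta^{-1}+b-a)I_{m_1}.
\]
If $H=\wt H$ on $(0,l)$, then $\psi-\wt\psi=Y(x)^*j\wt W(x)$ for $x\le l$. Average this equality over $(l-1/\eta,\,l)$ and use \eqref{2.2}, \eqref{2.5} and the last estimate. We get $\|\psi-\wt\psi\|\le\sqrt2\,\E^{1-\eta l}$. This proves \eqref{2.6} and, as $l\to\infty$, uniqueness.

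To prove existence, let $H^l$ equal $H$ on $(0,l)$ and $\diag(0,I_{m_2})$ on $(l,\infty)$. The solution $U$ of the system with Hamiltonian $H^l$ such that $U(l)=\bm{I_{m_1}&0}^*$ is constant for $x\ge l$. By \eqref{2.3} it satisfies $U^*jU\ge I_{m_1}$ for all $x$. So its upper block $U_1$ is invertible, and the Schur function $\psi^l=U_2(0)U_1(0)^{-1}$ is the Weyl function of $H^l$. By \eqref{2.6}, $\psi^l$ converges locally uniformly as $l\to\infty$, and the limit satisfies \eqref{2.4}.
\end{proof}

\begin{La}\label{LaC}
Let $H_n,H\in\clc$ and $\int_0^xH_ndt\to\int_0^xHdt$ for each $x$. Then the Weyl functions $\psi_n$ of $H_n$ converge pointwise to the Weyl function of $H$.
\end{La}

\begin{proof}
The integrals of $H_n$ are monotone in $x$ and their limit is continuous, so they converge locally uniformly. Since $\|H_n\|\le\tr H_n$, the functions $w_n(\cdot,\la)$ are uniformly bounded on $[0,x]$ and their derivatives are bounded in $L^1(0,x)$. Integration by parts in
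\begin{equation}\label{2.7}
w(x,\la)^{-1}w_n(x,\la)=I_m+\I\la\int_0^xw^{-1}j(H_n-H)w_n\,dt
\end{equation}
shows that $w_n(x,\la)\to w(x,\la)$. Hence every limit point of $\psi_n(\la)$ satisfies \eqref{2.4}. It remains to note that uniqueness was proved above for each $\la$ separately.
\end{proof}

The next estimate is specific to $\cld$. Its proof follows the usual upper estimate in the Krein--de Branges formula for the exponential type (see \cite{Rom}).

\begin{La}\label{LaT}
Let $H\in\cld$. For all $r,\ve>0$ there is $C$ such that
\[
\|w(x,\la)w(t,\la)^{-1}\|\le C\E^{r\eta_++\ve|\la|}\qquad(0\le t\le x\le r,\ \la\in\BC).
\]
\end{La}

\begin{proof}
Put $\Omega_0=\clh^{1/2}$ and $P=-\clh^{1/2}jH\clh^{-1/2}$ on the set where $\|H\|\le n$, and put $\Omega_0=I_m$, $P=0$ elsewhere. By Lemma \ref{LaAlg}, $P(x)$ is an orthoprojector and $\Omega_0^{\pm1}$ are bounded. For large $n$ we have $\int_0^r\|\Omega_0jH\Omega_0^{-1}+P\|dx<\ve$. Approximate $\Omega_0$ almost everywhere by positive definite step functions with the same bounds. By dominated convergence there is a step function $\Omega$ such that $\Delta:=\Omega jH\Omega^{-1}+P$ satisfies $\int_0^r\|\Delta\|dx<\ve$. On each interval where $\Omega$ is constant, any solution $y$ satisfies
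\[
\big(|\Omega y|^2\big)'\le2\big(\eta_++|\la|\,\|\Delta\|\big)|\Omega y|^2 .
\]
Now apply Gronwall's inequality. The finitely many jumps of $\Omega$ contribute a factor which does not depend on $\la$.
\end{proof}

\section{Triangular representation of $S$}\label{SecS}

Put $\wh f(\la)=\int_0^\infty\E^{\I\la t}f(t)dt$. We use the following classical fact (see, e.g., \cite[Appendix 2]{Si}). If $\E^{-ct}f\in L^2(0,\infty)$ for some $c$, then
\begin{equation}\label{3.1}
P_lf=0\iff \wh f(\I\eta)=O(\E^{-r\eta})\ \ (\eta\to\infty)\ \text{ for each } r<l .
\end{equation}
A Schur function $\theta$ defines a contraction $T_\theta$ between $L^2$ spaces on $(0,\infty)$ by $\wh{T_\theta f}=\theta\wh f$. This operator commutes with right shifts and is lower triangular, that is, $P_lT_\theta f$ depends only on $P_lf$. So it extends to locally square-summable $f$. The equality $\wh{T_\theta f}=\theta\wh f$ remains valid for large $\eta$ if $\E^{-ct}f\in L^2$. The functions $e_\la g$, where $e_\la(t)=\E^{-\I\ov\la t}$, $\la\in\BC_+$ and $g$ is a vector, span a dense set in $L^2$, and
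\begin{equation}\label{3.2}
(f,e_\la g)=g^*\wh f(\la),\quad (e_\mu,e_\la)=\frac1{\I(\ov\mu-\la)},\quad T_\theta^*(e_\la g)=e_\la\theta(\la)^*g .
\end{equation}

Given any $m_2\times m_1$ Schur function $\vp$, we put $\psi(\la)=\vp(\la/2)$, $T=T_\psi$ and
\begin{equation}\label{3.3}
\begin{gathered}
T_l=P_lTP_l^*,\qquad S_l=I-T_lT_l^*=P_l(I-TT^*)P_l^*,\\
\Phi_1=-TI_{m_1},\qquad (\Pi_lg)(x)=\bm{\Phi_1(x)&I_{m_2}}g\quad(g\in\BC^m,\ 0<x<l).
\end{gathered}
\end{equation}
Thus $\vp(z)=2\I z\int_0^\infty\E^{2\I xz}\Phi_1(x)dx$. The operator $T_l$ commutes with the operator $A=-\I\int_0^x\cdot\,dt$, and $A-A^*=-\I\int_0^l\cdot\,dt$. It follows that
\begin{equation}\label{3.4}
AS_l-S_lA^*=\I\Pi_lj\Pi_l^* .
\end{equation}
If $\Phi_1$ is absolutely continuous and $\Phi_1(0)=0$, then $T_l$ is the convolution with $-\Phi_1'$, since the two operators commute with $A$ and agree on constants. In that case $\Phi_1$, $S_l$ and $\Pi_l$ are those of \cite{FKRS,S15,S16}.

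Since $((S_l+\ve I)^{-1}f_0,f_0)=\sup_f\big(2\Re(f_0,f)-(S_lf,f)-\ve\|f\|^2\big)$, we have
\begin{equation}\label{3.5}
\lim_{\ve\to+0}g^*\Pi_l^*(S_l+\ve I)^{-1}\Pi_lg=\sup_{f\in L^2_{m_2}(0,l)}\big(2\Re(\Pi_lg,f)-(S_lf,f)\big).
\end{equation}
We say that $M$ is \emph{finite} if \eqref{3.5} is finite for all $g$ and $l$. Then $M(l)$ is defined by the limit in \eqref{1.6}, and we set $M(0)=0$.

Now let $\vp$ be the Weyl function of $H\in\clc$. Let $L^2(H)$ be the Hilbert space of (classes of) $\BC^m$-valued functions with $\|h\|^2=\int_0^\infty h^*Hh\,dx<\infty$, and put $\cll_l=\chi_lL^2(H)$.

\begin{Pn}\label{PnG}
The formula $G(e_\la g)=Y(\cdot,\la)g$ defines a contraction $G$ from $L^2_{m_2}(0,\infty)$ into $L^2(H)$, and
\begin{equation}\label{3.6}
G^*G=I-TT^*,\qquad \clr_l:=\ov{GL^2_{m_2}(0,l)}\subseteq\cll_l,\qquad P_lG^*(\chi_lg)=\Pi_lg\quad(g\in\BC^m).
\end{equation}
The function $M$ is finite. Moreover, $\clr_l=\cll_l$ implies $M(l)=\int_0^lHdx$. Conversely, if $M(r)=\int_0^rHdx$ for all $r\le l$, then $\clr_l=\cll_l$.
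\end{Pn}

\begin{proof}
By \eqref{2.2} and \eqref{2.5}, the function $Y(x,\la)^*jY(x,\mu)$ is summable on $(0,\infty)$. So \eqref{2.3} yields
\[
\int_0^\infty Y(x,\la)^*H(x)Y(x,\mu)dx=\frac{I_{m_2}-\psi(\la)\psi(\mu)^*}{\I(\ov\mu-\la)} .
\]
In view of \eqref{3.2}, $G$ extends to a contraction with $G^*G=I-TT^*$, and
\begin{equation}\label{3.7}
\wh{G^*h}(\la)=\int_0^\infty Y(x,\la)^*H(x)h(x)dx .
\end{equation}
If $h\perp\cll_l$, then \eqref{2.5} and \eqref{3.1} give $P_lG^*h=0$. Hence $\clr_l\subseteq\cll_l$.

Let $\chi$ be a Lipschitz function equal to $1$ on $[0,l]$ and to $0$ on $[l+1,\infty)$. We have $Y^*H=\I\la^{-1}(Y^*)'j$, and so
\[
\wh{G^*(\chi g)}(\la)=\frac1{\I\la}\bm{\psi(\la)&-I_{m_2}}g+\frac1{\I\la}\int_l^{l+1}\chi'\,Y^*jg\,dx .
\]
The first term is the transform of $\bm{\Phi_1&I_{m_2}}g$. The second is $O(\E^{-\eta l})$ by \eqref{2.2} and \eqref{2.5}. Thus $\Pi_lg=P_lG^*(\chi g)=P_lG^*(\chi_lg)$.

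By \eqref{3.6}, the right-hand side of \eqref{3.5} equals $\sup_f\big(2\Re(\chi_lg,Gf)-\|Gf\|^2\big)$. This is the squared norm of the projection of $\chi_lg$ onto $\clr_l$. Therefore $M$ is finite, and $M(l)=\int_0^lHdx$ if and only if $\chi_lg\in\clr_l$ for all $g$. Since $\clr_r\subseteq\clr_l$ for $r\le l$ and the functions $\chi_rg$ $(r\le l)$ span a dense subset of $\cll_l$, the last two assertions follow.
\end{proof}

To prove that $\clr_l=\cll_l$ for $H\in\cld$, we need a lemma on entire functions.

\begin{La}\label{LaE}
Let $\vk$ be an entire function such that $|\vk(\la)|\le C_\ve\E^{r\eta_++\ve|\la|}$ for some $r$ and every $\ve>0$. Let $R$ be analytic in $\BC_+$, with $|R(\la)|\le C/\eta$. If $\vk(\I\eta)-R(\I\eta)=O(\E^{-\delta\eta})$ as $\eta\to\infty$ for some $\delta>0$, then $\vk\equiv0$.
\end{La}

\begin{proof}
The function $(R(\la)-\vk(0))/\la$ belongs to the Hardy class $H^2$ in the half-plane $\eta>1$. So it equals $\wh f$, where $\E^{-t}f\in L^2(0,\infty)$. Introduce entire functions of exponential type
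\[
Q(\la)=\int_0^\delta\E^{\I\la t}f(t)dt,\quad \vk_1(\la)=\frac{\vk(\la)-\vk(0)}\la,\quad \vk_2(\la)=\E^{-\I\delta\la}\big(Q(\la)-\vk_1(\la)\big).
\]
On the real axis and on the negative imaginary semi-axis, $\vk_1$ and $\vk_2$ are $O(\E^{\ve|\la|})$ for every $\ve>0$. On the positive imaginary semi-axis they are bounded, because $Q-\wh f$ and $\wh f-\vk_1$ are $O(\E^{-\delta\eta})$ there. By the Phragm\'en--Lindel\"of theorem in the four quadrants, $\vk_1$ and $\vk_2$ have zero exponential type.

Consequently, the Borel transforms of $\vk_1$ and $\E^{\I\delta\la}\vk_2$ are analytic in $\BC\setminus\{0\}$ and $\BC\setminus\{\I\delta\}$, respectively (see \cite[Chapter 5]{Bo}). Their sum is the Borel transform of $Q$, namely $\int_0^\delta(\zeta-\I t)^{-1}f(t)dt$. This Cauchy integral therefore has no jump across the open segment $(0,\I\delta)$, and so $f=0$ almost everywhere on $(0,\delta)$. Then $\vk_1=-\E^{\I\delta\la}\vk_2$. The Borel transform of $\vk_1$ is thus entire and vanishes at infinity, that is, $\vk_1\equiv0$. So $\vk$ is a constant, and $\vk(\I\eta)\to0$.
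\end{proof}

\begin{Pn}\label{PnD}
If $H\in\cld$, then $\clr_l=\cll_l$ for all $l>0$.
\end{Pn}

\begin{proof}
Let $h\in\cll_l$ be orthogonal to $\clr_l$ and put $F=\wh{G^*h}$. Since $P_lG^*h=0$, we have $F(\I\eta)=O(\E^{-\eta l})$. Consider two solutions of the equation $k'=\I\la jHk+jHh$:
\[
k(x,\la)=\int_0^xw(x,\la)w(t,\la)^{-1}jH(t)h(t)dt,\qquad \wt k=k+w\bm{0\\F}\quad(\la\in\BC_+).
\]
We have $(Y^*j\wt k)'=Y^*Hh$ and $(Y^*j\wt k)(0)=-F$. By \eqref{3.7}, $(Y^*j\wt k)(l)=0$, that is, $\wt k(l)\in\ran W(l)$. Hence $\wt k^*j\wt k$ is nonnegative at $x=l$, whereas at $x=0$ it equals $-|F|^2$. Integrating
\[
(\wt k^*j\wt k)'=-2\eta\,\wt k^*H\wt k+2\Re(\wt k^*Hh)
\]
over $(0,l)$, we obtain $\|\chi_l\wt k\|\le\|h\|/\eta$.

Fix $r<l$ and $h_1\in\cll_r$, and put $\vk(\la)=(\chi_rk,h_1)$, $R(\la)=(\chi_r\wt k,h_1)$. We have just seen that $|R|\le C/\eta$. The functions $Hh$ and $Hh_1$ are summable, and so Lemma \ref{LaT} gives
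\[
|\vk(\la)|\le C_\ve\E^{r\eta_++\ve|\la|},\qquad \vk(\I\eta)-R(\I\eta)=O\big(\E^{-(l-r-\ve)\eta}\big).
\]
By Lemma \ref{LaE}, $\vk(0)=0$. As $r$ and $h_1$ are arbitrary, $k_0:=k(\cdot,0)$ satisfies $Hk_0=0$ almost everywhere on $(0,l)$. But $k_0'=jHh$ and $k_0(0)=0$. Therefore $(k_0^*jk_0)'=2\Re(k_0^*Hh)=0$, and $k_0^*\clh k_0=2k_0^*Hk_0+k_0^*jk_0=0$. Since $\clh>0$, we get $k_0=0$ and $Hh=0$ on $(0,l)$. Thus $h=0$ in $L^2(H)$.
\end{proof}

\section{Inverse problem and local uniqueness}\label{SecIP}

Propositions \ref{PnG} and \ref{PnD} together solve the inverse problem.

\begin{Tm}\label{TmIP}
Let $\vp$ be the Weyl function of an arbitrary $H\in\cld$, and let $S_l$ and $\Pi_l$ be constructed from $\vp$ by \eqref{3.3}. Then
\begin{equation}\label{4.1}
\int_0^lH(x)dx=\lim_{\ve\to+0}\Pi_l^*(S_l+\ve I)^{-1}\Pi_l\qquad(0<l<\infty).
\end{equation}
In particular, $H$ is uniquely determined by $\vp$.
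\end{Tm}

\begin{Cy}\label{CyV}
Every locally summable potential of system \eqref{1.1} is uniquely recovered from its Weyl function. Namely, $\clh=2H+j$ is found from \eqref{4.1}, and $V=-\I ju_0'u_0^{-1}$, where
\[
u_0'=\tfrac12u_0\clh^{-1}\clh',\qquad u_0(0)=I_m .
\]
\end{Cy}

\begin{proof}
For $u_0=u(\cdot,0)$ we have $u_0^*ju_0=j$, and hence $\clh=u_0^*u_0$. The matrix $\I jV=u_0'u_0^{-1}$ is Hermitian, so $\clh'=2u_0^*u_0'$ and $\clh^{-1}\clh'=2u_0^{-1}u_0'$.
\end{proof}

Formula \eqref{4.1} involves only $T_l$, which gives a Borg--Marchenko-type theorem.

\begin{Tm}\label{TmBM}
Let $\vp$ and $\wt\vp$ be the Weyl functions of $H,\wt H\in\cld$, and fix a ray $\Re z=c\,\Im z$ in $\BC_+$. Then $H=\wt H$ almost everywhere on $(0,l)$ if and only if, on this ray,
\[
\|\vp(z)-\wt\vp(z)\|=O(\E^{-2r\Im z})\quad(\Im z\to\infty)\quad\text{for each } r<l .
\]
\end{Tm}

\begin{proof}
Necessity follows from \eqref{2.6}. For sufficiency we begin as in \cite[Theorem 4.5]{FKRS}. The function $\E^{-\I r\la}(\psi-\wt\psi)$ has at most exponential growth, and it is bounded on the ray and on the line $\eta=1$. By the Phragm\'en--Lindel\"of theorem it is bounded for $\eta\ge1$. Now \eqref{3.1} gives $P_lT=P_l\wt T$. So $M=\wt M$ on $[0,l]$, and Theorem \ref{TmIP} applies.
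\end{proof}

\section{Characterization of Weyl functions}\label{SecCh}

We approximate Schur functions by Weyl functions of classical Dirac systems, using the following particular case of \cite[Theorem 5.2]{FKRS}.

\begin{Pn}[\cite{FKRS}]\label{PnF}
Let $\vp$ be a Schur function such that $\Phi_1\in C^1[0,\infty)$, $\Phi_1(0)=0$ and all $S_l$ are boundedly invertible. Then $S_l^{-1}=E_l^*E_l$, where $E_l=I+\int_0^xE(x,t)\cdot dt$ has a continuous kernel independent of $l$, and $\vp$ is the Weyl function of system \eqref{1.1} with $v(x)=(\I E_l\Phi_1')(x)^*$, $x<l$.
\end{Pn}

All the functions here are continuous, and the integral term in $(E_x^*f)(t)$ vanishes at $t=x$. Hence
\begin{equation}\label{5.1}
v(x)=\big(\I S_x^{-1}\Phi_1'\big)(x)^* .
\end{equation}

Given a Schur function $\psi$, put
\begin{equation}\label{5.2}
\psi_{\rho,n}=\rho\,\wh{d_n}\,\psi,\qquad d_n(t)=n^2t\E^{-nt}\qquad(0<\rho<1,\ n\ge1).
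\end{equation}
The corresponding operator $T$ is the convolution with $\rho T_\psi(d_nI_{m_1})$. This kernel is continuous, since it is the convolution of the square-summable functions $n\E^{-nt}$ and $\rho T_\psi(n\E^{-nt}I_{m_1})$. The corresponding operators $S_l$ are not less than $(1-\rho^2)I$. By Proposition \ref{PnF}, $\psi_{\rho,n}$ is the Weyl function of a Dirac system. We denote its Hamiltonian by $H_{\rho,n}$.

\begin{La}\label{LaM}
Let $\vp$ be a Schur function with finite $M$. Then
\begin{equation}\label{5.3}
M(l)=\lim_{\rho\to1}\lim_{n\to\infty}\int_0^lH_{\rho,n}dx .
\end{equation}
For $0\le a<b$, the matrix $(M(b)-M(a))/(b-a)$ satisfies \eqref{2.1}, and $\tr jM(b)=-m_2b$.
\end{La}

\begin{proof}
The functions $d_n$ form an approximate identity, so the operators $T_{\psi_{\rho,n}}$ and their adjoints converge strongly to $\rho T$ and $\rho T^*$. By Theorem \ref{TmIP}, the inner limit in \eqref{5.3} equals
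\[
D\Pi_l^*(I-\rho^2T_lT_l^*)^{-1}\Pi_lD=\rho^{-2}D\Pi_l^*\big(S_l+(\rho^{-2}-1)I\big)^{-1}\Pi_lD,
\]
where $D=\diag(\rho I_{m_1},I_{m_2})$. This proves \eqref{5.3}. Relations \eqref{2.1} and $\tr jH=-m_2$ hold in $\cld$ and are preserved by averages and limits.
\end{proof}

\begin{Tm}\label{TmCh}
An $m_2\times m_1$ matrix function $\vp$ is the Weyl function of some $H\in\cld$ if and only if it is a Schur function for which $M$ is finite and locally absolutely continuous on $[0,\infty)$. In that case $H=M'$.
\end{Tm}

\begin{proof}
Necessity follows from Proposition \ref{PnW} and Theorem \ref{TmIP}. We prove sufficiency in three steps.

Step 1. By Lemma \ref{LaM}, $H:=M'$ belongs to $\clc$ and $\tr jH=-m_2$. Choose $\rho_k\to1$ and $n_k\to\infty$ so that $\int_0^lH_{\rho_k,n_k}dx\to M(l)$ for all rational $l$. By monotonicity and by the continuity of $M$, this holds for all $l$. Lemma \ref{LaC} shows that $\psi$ is the Weyl function of $H$.

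Let $\sigma(x)$ be the sum of the $m_1$ nonnegative eigenvalues of $jH(x)$. It suffices to show that $\sigma=0$ almost everywhere. Indeed, $\tr jH=-m_2$ then forces the other eigenvalues to equal $-1$, and $H\in\cld$ by Lemma \ref{LaAlg}.

Fix $l$, and replace $H$ and $\psi$ by $H^l$ and $\psi^l$ from the proof of Proposition \ref{PnW}. By \eqref{2.6} and \eqref{3.1} this does not change $T_l$, so we still have $M(r)=\int_0^rHdx$ for $r\le l$. By Proposition \ref{PnG}, $\clr_l=\cll_l$ for the new system.

Step 2. Put $Z(x,\la)=w(x,\ov\la)\bm{s_1(\la)&0}^*$, where $s_1$ is the upper block of $W(l,\la)$. By the construction of $\psi^l$, the lower block of $W(l,\la)$ vanishes. Using $Y^*jW\equiv0$ and $W^*jZ\equiv s_1^*$, we get
\[
W(l,\la)=\bm{s_1(\la)\\0},\qquad Y(l,\la)=\bm{0\\s_2(\la)^*},\qquad Z(l,\la)=\bm{I_{m_1}\\s_3(\la)^*}.
\]
The functions $s_k$ are analytic in $\BC_+$, and the matrices $s_1(\la)$, $s_2(\la)$ are invertible. We have $\|s_1\|\le1$ since $W^*jW\le I_{m_1}$, and $\|s_2\|\le\E^{-\eta l}$ by \eqref{2.5}. Identity \eqref{2.3} yields
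\begin{align*}
\int_0^lZ(x,\la)^*H(x)Z(x,\mu)dx&=\frac{I_{m_1}-s_3(\la)s_3(\mu)^*-s_1(\la)s_1(\mu)^*}{\I(\ov\mu-\la)},\\
\int_0^lY(x,\la)^*H(x)Z(x,\mu)dx&=-\frac{s_2(\la)s_3(\mu)^*+\psi(\la)s_1(\mu)^*}{\I(\ov\mu-\la)} .
\end{align*}
The first equality with $\mu=\la$ shows that $\|s_3\|\le1$. By \eqref{3.2}, the formula $G_1(e_\mu g)=\chi_lZ(\cdot,\mu)g$ defines a contraction $G_1:L^2_{m_1}(0,\infty)\to\cll_l$ such that
\begin{equation}\label{5.4}
G_1^*G_1=I-T_{s_3}T_{s_3}^*-T_{s_1}T_{s_1}^*,\qquad G^*G_1=-T_{s_2}T_{s_3}^*-TT_{s_1}^* .
\end{equation}

Suppose that $T_{s_1}^*f=0$. Since $P_lT_{s_2}=0$, we have $P_lG^*G_1f=0$. So $G_1f$ is orthogonal to $\clr_l=\cll_l$, that is, $G_1f=0$. The operator $T_{s_2}$ is injective, and hence the second equality in \eqref{5.4} gives $T_{s_3}^*f=0$. The first one then gives $f=0$. Thus $T_{s_1}$ has dense range, which means that $s_1$ is outer. The determinant of a bounded outer square matrix function is outer \cite[Section V.6]{SF}. So $\ln|\det s_1|$ is the Poisson integral of its boundary values, and
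\begin{equation}\label{5.5}
\lim_{\eta\to\infty}\eta^{-1}\ln|\det s_1(\I\eta)|=0 .
\end{equation}

Step 3. We compute the same limit by rescaling (cf.\ \cite{EKT} for $m=2$). By \eqref{2.4}, the upper block $W_1$ of $W$ is invertible. Write the lower block as $\psi_xW_1$. Then $\psi_x$ is the Weyl function of $H(x+\cdot)$. Liouville's formula for $W_1$ gives
\begin{equation}\label{5.6}
-\eta^{-1}\ln|\det s_1(\I\eta)|=\Re\int_0^l\tr\left(\bm{I_{m_1}&0}jH(x)\bm{I_{m_1}\\ \psi_x(\I\eta)}\right)dx .
\end{equation}
The matrix $\psi_x(\I\eta)$ is the value at $\la=\I$ of the Weyl function of the Hamiltonian $t\mapsto H(x+t/\eta)$. Let $x$ be a Lebesgue point of $H$. By Lemma \ref{LaC}, $\psi_x(\I\eta)$ tends, as $\eta\to\infty$, to the value $\alpha$ at $\la=\I$ of the Weyl function of the constant Hamiltonian $H(x)$. The columns of $\bm{I_{m_1}&\alpha^*}^*$ span the spectral subspace of $jH(x)$ for the nonnegative eigenvalues, because this subspace is invariant and $j$-positive. So the integrand in \eqref{5.6} tends to $\sigma(x)$. It is dominated by $2m_1\|H(x)\|$, and \eqref{5.5} gives $\int_0^l\sigma\,dx=0$.
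\end{proof}

\begin{Rk}
By Theorem \ref{TmCh}, formula \eqref{4.1} holds for $H\in\clc$ only if $H\in\cld$. In this sense the class in Theorem \ref{TmIP} is the largest possible.
\end{Rk}

\begin{Rk}
Neither condition on $M$ is automatic. Let $m_1=m_2=1$. For $\psi(\la)=\E^{\I\la}$ and $l>1$, $S_l$ is the multiplication by $\chi_1$, and so $M$ is not finite. For $\psi(\la)=\la/(\la+\I)$ we have $\Phi_1(x)=-\E^{-x}$, and $I-TT^*$ is the inverse of $1-d^2/dx^2$ with the Neumann condition at zero. Hence \eqref{3.5} is the minimum of $\int_0^\infty(|f|^2+|f'|^2)dx$ over the extensions $f$ of $\Pi_lg$. This gives
\[
M(l)=\bm{1&-1\\-1&1+l}\qquad(l>0),
\]
so that $M$ is finite and has a jump at zero.
\end{Rk}

\section{Weyl function and invertibility of $S$}\label{SecB}

In this section we derive the absolute continuity of $M$ from the operator identity \eqref{3.4}. For $m=2$, a link between Hamiltonians and the Muckenhoupt condition was found, by other methods, by Bessonov \cite{B1,B2}. We write $\langle f\rangle_J$ for the mean value of $f$ over an interval $J$.

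\begin{La}\label{LaAC}
Let $\vp$ be a Schur function with finite $M$. Suppose that an operator $\wt S$ in $L^2_{m_2}(0,l)$ and an operator $\wt\Pi:\BC^m\to L^2_{m_2}(0,l)$ satisfy
\begin{gather*}
0<c_1I\le\wt S\le c_2I,\qquad A\wt S-\wt SA^*=\I\wt\Pi j\wt\Pi^*,\\
M(r)=\wt\Pi^*P_r^*(P_r\wt SP_r^*)^{-1}P_r\wt\Pi\qquad(0<r\le l).
\end{gather*}
Then $M$ is absolutely continuous on $[0,l]$, and for all intervals $J\subseteq[0,l]$
\begin{equation}\label{6.1}
\big\|\langle2M'+j\rangle_J^{1/2}\,j\,\langle2M'+j\rangle_J^{1/2}\big\|\le C_0:=1+4\sqrt{c_2/c_1}.
\end{equation}
\end{La}

\begin{proof}
Let $J=[a,b]$. The hypotheses are preserved by restriction to $(0,b)$, so we may assume $b=l$. Write $\wt S=\{S_{ik}\}_{i,k=1}^2$ with respect to the decomposition $L^2_{m_2}(0,a)\oplus L^2_{m_2}(a,b)$, and put
\[
\Sigma=S_{22}-S_{21}S_{11}^{-1}S_{12},\qquad X=\Sigma^{-1/2}\bm{-S_{21}S_{11}^{-1}&I}
\]
(for $a=0$ the first component is absent). Then $c_1I\le\Sigma\le c_2I$ and
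\[
\wt S^{-1}=\diag(S_{11}^{-1},0)+X^*X,\qquad \wt SX^*=\bm{0\\ \Sigma^{1/2}} .
\]
In particular, $M(b)-M(a)=\wt\Pi^*X^*X\wt\Pi$. Since $A$ is lower triangular,
\[
B:=XA\wt SX^*=\Sigma^{-1/2}A_J\Sigma^{1/2},\qquad A_J=-\I\int_a^x\cdot\,dt,
\]
and so $\|B\|\le\sqrt{c_2/c_1}\,(b-a)$. The operator identity gives $B-B^*=\I X\wt\Pi j\wt\Pi^*X^*$. The operator $X\wt\Pi j\wt\Pi^*X^*$ has the same nonzero eigenvalues as $j(M(b)-M(a))$. Hence these eigenvalues do not exceed $2\|B\|$ in modulus.

Put
\[
\clm=2\,\frac{M(b)-M(a)}{b-a}+j,\qquad \cln=\langle2M'+j\rangle_J,
\]
where $M'$ is the almost everywhere derivative of the nondecreasing function $M$. We have shown that the spectral radius of $j\clm$ is at most $C_0$. By Lemmas \ref{LaM} and \ref{LaAlg}, $0<\cln\le\clm$ and $j\cln^{-1}j\le\cln$. The Hermitian matrix $\clm^{1/2}j\clm^{1/2}$ is similar to $j\clm$, so its norm is at most $C_0$. Squaring it, we get $j\clm j\le C_0^2\clm^{-1}$. Therefore
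\[
0<\clm\le C_0^2\,j\clm^{-1}j\le C_0^2\,j\cln^{-1}j\le C_0^2\,\cln .
\]
Thus the increments of $2M(x)+xj$ are nonnegative and are dominated by the integrals of a summable function. So $M$ is absolutely continuous, $\clm=\cln$, and \eqref{6.1} follows.
\end{proof}

\begin{Tm}\label{TmB}
Let $\vp$ be a Schur function such that all $S_l$ are boundedly invertible (for instance, let $\sup_{\BC_+}\|\vp\|<1$). Then $\vp$ is the Weyl function of a unique $H\in\cld$, which is given by \eqref{1.5}. The weight $\clh=2H+j$ satisfies the matrix Muckenhoupt condition
\[
\big\|\langle\clh\rangle_J^{1/2}\langle\clh^{-1}\rangle_J^{1/2}\big\|\le1+4\|S_l^{-1}\|^{1/2}\qquad(J\subseteq[0,l]).
\]
Furthermore, $S_l^{-1}=E^*E$, where $E$ and $E^{-1}$ are bounded and lower triangular.
\end{Tm}

\begin{proof}
Apply Lemma \ref{LaAC} with $\wt S=S_l$, $\wt\Pi=\Pi_l$, and then Theorem \ref{TmCh}. The estimate follows from \eqref{6.1} and $\clh^{-1}=j\clh j$. The map $h\mapsto\g h$ is unitary from $\cll_r$ onto $L^2_{m_2}(0,r)$ for every $r$. By \eqref{3.6}, the operator $\clg f=\g Gf$ in $L^2_{m_2}(0,l)$ satisfies $\clg^*\clg=S_l$, and so it is bounded from below. By Proposition \ref{PnD} it maps $L^2_{m_2}(0,r)$ onto itself for each $r\le l$. We take $E=(\clg^*)^{-1}$.
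\end{proof}

A bounded, strictly positive operator in $L^2$ need not admit triangular factorization \cite{La}. L.~Sakhnovich asked whether Wiener--Hopf operators always do, and Bessonov \cite{B2} proved this for scalar symbols. The same is true for matrix symbols.

\begin{Cy}\label{CyWH}
Let $\Theta$ be a measurable $n\times n$ matrix function on $\BR$ such that $0<c_1I_n\le\Theta\le c_2I_n$. Define $\clw$ in $L^2_n(0,\infty)$ by $(\clw f,f)=\frac1{2\pi}\int_\BR\wh f^{\,*}\Theta\wh f\,d\xi$. Then $\clw=\clg^*\clg$, where $\clg$ is bounded and boundedly invertible, and $\clg L^2_n(0,l)=L^2_n(0,l)$ for all $l>0$.
\end{Cy}

\begin{proof}
Let $m_1=m_2=n$ and
\[
F(\la)=\frac1{\pi\I}\int_\BR\Big(\frac1{\xi-\la}-\frac\xi{1+\xi^2}\Big)\Theta(\xi)d\xi,\qquad \psi=(F-I_n)(F+I_n)^{-1}.
\]
Then $\psi$ is a Schur function, $I_n-\psi=2(F+I_n)^{-1}$, and $F(\la)=O(\ln(2+|\la|))$ for $\eta\ge1$. Direct calculation gives
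\begin{gather*}
(\clw e_\mu g,e_\la\wt g)=\wt g^{\,*}\,\frac{F(\la)+F(\mu)^*}{2\I(\ov\mu-\la)}\,g,\\
I_n-\psi(\la)\psi(\mu)^*=\big(I_n-\psi(\la)\big)\frac{F(\la)+F(\mu)^*}2\big(I_n-\psi(\mu)\big)^* .
\end{gather*}
By \eqref{3.2}, $I-TT^*=R\clw R^*$ for $R=I-T$. Hence $S_l=R_l\clw_lR_l^*$, where $R_l=I-T_l$ and $\clw_l=P_l\clw P_l^*$.

The function $(2\I\la)^{-1}\bm{F-I_n&-F-I_n}$ belongs to $H^2$ in the half-plane $\eta>1$. So it is the transform of a locally square-summable matrix function, whose restriction to $(0,l)$ defines an operator $\wt\Pi_l:\BC^m\to L^2_n(0,l)$. Comparing transforms, we get $\Pi_l=R_l\wt\Pi_l$. By \eqref{3.1} and the bound on $F$, the operator $R_l$ is injective, and so $R_l^*$ has dense range. Therefore \eqref{3.4} and \eqref{3.5} yield
\[
A\clw_l-\clw_lA^*=\I\wt\Pi_lj\wt\Pi_l^*,\qquad M(l)=\wt\Pi_l^*\clw_l^{-1}\wt\Pi_l .
\]
By Lemma \ref{LaAC} and Theorem \ref{TmCh}, $\psi$ is the Weyl function of some $H=\g^*\g\in\cld$.

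We have $\|Gf\|^2=(\clw R^*f,R^*f)$, and $R^*L^2_n(0,l)$ is a dense subset of $L^2_n(0,l)$ for each $l$. So the map $R^*f\mapsto\g Gf$ extends to an operator $\clg$ with $\clg^*\clg=\clw$. It is bounded from below, and hence Proposition \ref{PnD} gives $\clg L^2_n(0,l)=L^2_n(0,l)$ for all $l$. In particular, $\clg$ is onto.
\end{proof}

\section{Weyl function and smoothness of $\Phi_1$}\label{SecA}

We return to system \eqref{1.1}. For $p=\infty$ and $p=2$, the next theorem removes condition (B) from \cite[Theorem 5.2]{FKRS} and from the main theorem of \cite{S16}. For $p=1$ it describes the Weyl functions of all locally summable potentials.

\begin{Tm}\label{TmA}
Let $1\le p\le\infty$. An $m_2\times m_1$ matrix function $\vp$ is the Weyl function of a Dirac system \eqref{1.1} with $v\in L^p_{\rm loc}$ if and only if it is a Schur function and
\[
\Phi_1(x)=\int_0^xa(t)dt,\qquad a\in L^p_{\rm loc}.
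\]
In that case all the operators $S_l$ are boundedly invertible.
\end{Tm}

\begin{proof}
We fix $l$ and write $\|\cdot\|_p$ for $L^p$ norms; for $v$ and $a$ they are taken over $(0,l)$.

Step 1. Let $v\in L^p_{\rm loc}$. By \eqref{2.6} and \eqref{3.1}, the values of $\Phi_1$ on $(0,l)$ do not change if we put $v=0$ on $(l,\infty)$. After that, \eqref{2.4} implies that the lower block of $u(l,z)\bm{I_{m_1}&\vp(z)^*}^*$ vanishes. Successive approximations show that, for $\la=2z$, the lower block row of $\E^{\I lz}u(l,z)$ equals
\[
\bm{0&I_{m_2}}\Big(I_m+\sum_{k\ge1}\I^k\int_{l>x_1>\dots>x_k>0}\E^{\I\la(x_1-x_2+\dots\pm x_k)}jV(x_1)\cdots jV(x_k)\,dx_1\cdots dx_k\Big).
\]
The alternating sum in the exponent lies in $[0,l]$, and we take it as a new variable instead of $x_1$. By Minkowski's inequality, the $k$-th term is the transform of a function on $(0,l)$ whose $L^p$ norm is at most $\|v\|_p\|v\|_1^{k-1}/(k-1)!$. Hence $\wh b_1+(I_{m_2}+\wh b_2)\psi=0$ for some $b_1,b_2\in L^p(0,l)$. Choose $c$ so that $\|\E^{-ct}b_2\|_1<1$. The Neumann series gives a solution of $a+b_2*a=b_1$ such that $\E^{-ct}a\in L^1\cap L^p$ on $(0,\infty)$. Then $\psi=-\wh a$ for $\eta>c$, that is, $\Phi_1(x)=\int_0^xa\,dt$. This proves necessity.

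Step 2. Now let $\vp$ be a Schur function with $\Phi_1$ as in the theorem. We show that $\theta:=\|T_l\|<1$. All the operators $T_r$ are compact, being convolutions with a summable function on finite intervals. If $\theta=1$, then $\|T_lf\|=\|f\|$ for some nonzero $f\in L^2_{m_1}(0,l)$. Since $\|T\|\le1$, the function $Tf$ vanishes on $(l,\infty)$. So the contraction $T_{l+1}$ preserves the norms of all the shifts $f(\cdot-\tau)$, $0\le\tau\le1$. These shifts are linearly independent and belong to $\ker(I-T_{l+1}^*T_{l+1})$, which contradicts compactness. Thus $\theta<1$, and $S_l$ is boundedly invertible.

Step 3. Consider $\psi_n=\psi_{\rho,n}$ from \eqref{5.2} with $\rho=n/(n+1)$, and let $v_n$ be the corresponding potential. For $\psi_n$ the role of $a$ is played by the continuous function $a_n=\rho\,d_n*a$. We have $a_n\to a$ in $L^1(0,l)$ and $\|a_n\|_p\le\|a\|_p$. For $x\le l$, the convolution with $a_n$ has norm at most $\theta$ in $L^2(0,x)$.

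Choose $N$ such that $\int_0^l(\|a_n(t)\|-N)_+dt\le1/4$ for all $n$. Split $a_n$ into continuous summands:
\[
a_n=a_{n,1}+a_{n,2},\qquad \|a_{n,1}(t)\|=(\|a_n(t)\|-N)_+,\qquad \|a_{n,2}(t)\|\le N .
\]
Fix $n$ and $x\le l$. Let $C_k$ be the convolution with $a_{n,k}$ on $(0,x)$, and put
\[
K_k=\bm{0&C_k\\C_k^*&0}\quad(k=1,2),\qquad K=K_1+K_2 .
\]
Let $\nu_n(t)=\|a_{n,1}(|t|)\|$ for $|t|\le l$ and $\nu_n(t)=0$ otherwise. Then $\|K\|\le\theta$ in $L^2$, and
\[
|K_1f|\le\nu_n*|f|,\qquad \int_\BR\nu_ndt\le\tfrac12,\qquad \|K_2f\|_\infty\le N\|f\|_1 .
\]
For a unit vector $g\in\BC^{m_1}$ put
\[
f_0=\bm{a_ng\\0},\qquad f=(I-K)^{-1}f_0,\qquad f_1=(I-K_1)^{-1}f_0 .
\]
These functions are continuous on $[0,x]$. The upper block of $f$ is $S_x^{-1}a_ng$, where $S_x$ is constructed from $\psi_n$. The Neumann series gives
\[
|f_1|\le\omega_n:=\sum_{k\ge0}\nu_n^{*k}*\big(\chi_l\|a_n(\cdot)\|\big),\qquad \|f_1\|_1\le2\|a\|_1 .
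\]
From $(I-K)(f-f_1)=K_2f_1$ we get $\|f-f_1\|_1\le lN(1-\theta)^{-1}\|f_1\|_1$. From $(I-K_1)(f-f_1)=K_2f$ we then get $\|f-f_1\|_\infty\le2N\|f\|_1\le C$, where $C$ does not depend on $n$, $x$ and $g$. Evaluating $f$ at the point $x$ and using \eqref{5.1}, we obtain
\begin{equation}\label{7.1}
\|v_n(x)\|\le\omega_n(x)+C\qquad(0<x\le l).
\end{equation}

Step 4. The function $\omega_n$ is the convolution of $\chi_l\|a_n(\cdot)\|$ with a positive measure of mass at most $2$. The sequence $a_n$ is uniformly integrable on $(0,l)$ and bounded in $L^p(0,l)$. By \eqref{7.1}, the same is true of $v_n$. The Dunford--Pettis theorem and the diagonal process give a subsequence which converges weakly in every $L^1(0,l)$ to some $v\in L^p_{\rm loc}$. Along this subsequence $\int_0^xv_ndt\to\int_0^xv\,dt$ locally uniformly. Integration by parts, as in \eqref{2.7}, shows that $u_n(x,z)\to u(x,z)$. Since $\psi_n\to\psi$, the inequality which defines the Weyl function passes to the limit. Thus $\vp$ is the Weyl function of system \eqref{1.1} with the potential $v$.
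\end{proof}

\begin{thebibliography}{99}

\bibitem{AHM} S. Albeverio, R. Hryniv, Ya. Mykytyuk, Inverse spectral problems for Dirac operators with summable potentials, Russ. J. Math. Phys. 12 (2005), 406--423.

\bibitem{AD} D.Z. Arov, H. Dym, Bitangential Direct and Inverse Problems for Systems of Integral and Differential Equations, Cambridge Univ. Press, 2012.

\bibitem{Bel} M.I. Belishev, Recent progress in the boundary control method, Inverse Problems 23 (2007), R1--R67.

\bibitem{B1} R.V. Bessonov, Sampling measures, Muckenhoupt Hamiltonians, and triangular factorization, Int. Math. Res. Not. 2018, no. 12, 3744--3768.

\bibitem{B2} R.V. Bessonov, Wiener--Hopf operators admit triangular factorization, arXiv:1805.08115.

\bibitem{BR} R.V. Bessonov, R.V. Romanov, An inverse problem for weighted Paley--Wiener spaces, Inverse Problems 32 (2016), 115007.

\bibitem{Bo} R.P. Boas, Entire Functions, Academic Press, 1954.

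\bibitem{dB} L. de Branges, Hilbert Spaces of Entire Functions, Prentice-Hall, 1968.

\bibitem{CG} S. Clark, F. Gesztesy, Weyl--Titchmarsh $M$-function asymptotics, local uniqueness results, trace formulas, and Borg-type theorems for Dirac operators, Trans. Amer. Math. Soc. 354 (2002), 3475--3534.

\bibitem{EKT} J. Eckhardt, A. Kostenko, G. Teschl, Spectral asymptotics for canonical systems, J. Reine Angew. Math. 736 (2018), 285--315.

\bibitem{FKRS} B. Fritzsche, B. Kirstein, I.Ya. Roitberg, A.L. Sakhnovich, Recovery of Dirac system from the rectangular Weyl matrix function, Inverse Problems 28 (2012), 015010; arXiv:1106.1263.

\bibitem{GS} F. Gesztesy, A.L. Sakhnovich, The inverse approach to Dirac-type systems based on the $A$-function concept, arXiv:1903.00779.

\bibitem{LW} M. Langer, H. Woracek, A local inverse spectral theorem for Hamiltonian systems, Inverse Problems 27 (2011), 055002.

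\bibitem{La} D.R. Larson, Nest algebras and similarity transformations, Ann. of Math. 121 (1985), 409--427.

\bibitem{Pu} D.V. Puyda, Inverse spectral problems for Dirac operators with summable matrix-valued potentials, arXiv:1205.2250.

\bibitem{Rom} R. Romanov, Canonical systems and de Branges spaces, arXiv:1408.6022.

\bibitem{S15} A.L. Sakhnovich, Inverse problem for Dirac systems with locally square-summable potentials and rectangular Weyl functions, J. Spectr. Theory 5 (2015), 547--569.

\bibitem{S16} A.L. Sakhnovich, On accelerants and their analogs, and on the characterization of the rectangular Weyl functions for Dirac systems with locally square-integrable potentials on a semi-axis, arXiv:1611.00550.

\bibitem{SaL} L.A. Sakhnovich, Spectral Theory of Canonical Differential Systems. Method of Operator Identities, Birkh\"auser, 1999.

\bibitem{Si} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, Ann. of Math. 150 (1999), 1029--1057.

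\bibitem{SF} B. Sz.-Nagy, C. Foias, Harmonic Analysis of Operators on Hilbert Space, North-Holland, 1970.

\bibitem{Z} J. Zeng, Gelfand--Levitan condition for Dirac operators, arXiv:2508.09002.

\end{thebibliography}

\end{document}
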